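# Multiplicative determinants of inhomogeneous matrices over graded-commutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The graded Berezinian of Covolo, Ovsienko and Poncin is a homomorphism on invertible matrices of degree 0. We allow sums of matrices whose degrees lie in an arbitrary subgroup $S$ of a finitely generated grading group. We determine exactly which traces integrate to natural multiplicative determinants, and exactly which powers of the graded Berezinian extend. For finite $S$, in particular for all $(\mathbb Z_2)^n$-gradings, we classify all such determinants. For torsion-free gradings the optimal exponent can be much smaller than the one given by the reduced norm.

## 1. Introduction

### Setting

Let $K$ be a field of characteristic 0 and $\Gamma$ a finitely generated abelian group. Let $\lambda:\Gamma\times\Gamma\to K^\times$ be a bicharacter with $\lambda(\alpha,\beta)\lambda(\beta,\alpha)=1$. The parity of $\alpha$ is defined by $\lambda(\alpha,\alpha)=(-1)^{|\alpha|}$. A subset of $\Gamma$ is *even* if all its elements are.

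A *$\lambda$-algebra* is a unital associative $\Gamma$-graded $K$-algebra $A$ with $ab=\lambda(\alpha,\beta)ba$ for $a\in A^\alpha$, $b\in A^\beta$. Morphisms preserve degrees. We write $a_\gamma$ for the degree $\gamma$ component of $a$, and $A^U=\bigoplus_{\gamma\in U}A^\gamma$.

Fix $\nu_1,\dots,\nu_N\in\Gamma$. For a subgroup $S\subseteq\Gamma$ put
$$M_S(A)=\{X\in \mathrm{Mat}_N(A): X_{ij}\in A^{S-\nu_i+\nu_j}\},\qquad G_S(A)=M_S(A)^\times .$$
Thus $G_0(A)$ consists of the invertible matrices of degree 0, and $G_\Gamma(A)$ of all invertible matrices.

A *determinant on $G_S$* is a family of homomorphisms $D:G_S(A)\to A^\times$, natural in $A$. We impose no normalization, and do not assume that the values are homogeneous or commute.

Put $\varphi_s(\alpha)=(-1)^{|\alpha|}\lambda(\alpha,s)$, a character of $\Gamma$. The degree $s$ component of the graded trace is
$$\operatorname{tr}_s(X)=\sum_i\varphi_s(\nu_i)(X_{ii})_s .$$

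### Previous results

For $\Gamma=(\mathbb Z_2)^n$, Covolo, Ovsienko and Poncin [COP] construct and characterize the graded Berezinian $\Gamma\mathrm{Ber}$ on $G_0(A)$ and prove a Liouville formula. The degree 0 construction had appeared earlier in work of Kobayashi and Nagamachi [KN]. See also [Co, Ha].

The strongest later results that I know are those of Covolo and Michel [CM]. They treat general $(\Gamma,\lambda)$ and characterize the purely even degree 0 determinant as the unique normalized natural homomorphism. They extend the Berezinian to *homogeneous* matrices of even degree. On inhomogeneous matrices their determinant-like functions are not multiplicative and do not detect invertibility, and they observe that their formula for the Berezinian does not extend there.

For a ring that is free of finite rank over a commutative subring, the regular representation gives Study-type determinants; see Yamaguchi [Y]. That device is one ingredient below, but in general it does not give the optimal exponent.

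### New results

Define
$$R=\{r\in S:\lambda(S,r)=1\},\qquad W=\{w\in S:\lambda(\alpha,w)=\lambda(\alpha,\alpha)\ \text{for all }\alpha\in S\}.$$
The subgroup $R$ is even, and $W$ is empty or a coset of $R$. A subscript $t$ denotes the set of torsion elements.

Choose a maximal finite subgroup $L\subseteq S$ with $\lambda(L,L)=1$. Put
$$P=\{s\in S:\lambda(s,L)=1\},\qquad m=[S:P]<\infty .$$
Let $e$ be the order of the group generated by $\lambda(P,P)$, with $e=0$ if this group is infinite. Set
$$\kappa=me .$$

**Theorem 1.** *Let $N\ge2$ and let $S\subseteq\Gamma$ be any subgroup.*

**(a)** *Every determinant $D$ on $G_S$ has a unique* symbol *$c:W\to K$ such that*
$$D(\exp Y)=\exp\Big(\sum_{w\in W}c(w)\operatorname{tr}_w(Y)\Big)$$
*for all $A$ and all nilpotent $Y\in M_S(A)$. The exponent on the right is nilpotent.*

**(b)** *A function $c:W\to K$ is the symbol of a determinant if and only if both of the following hold:*

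1. *$c$ vanishes on odd elements.*
2. *On $W_t$, we have $c=\kappa\sum_\chi n_\chi\chi$ for finitely many characters $\chi:\Gamma\to\bar K^\times$ and integers $n_\chi$.*

**(c)** *If $S$ is finite, a determinant is determined by its symbol.*

**(d)** *The restriction of $D$ to $G_0$ is $\Gamma\mathrm{Ber}^{\,c(0)}$, where $c(0)$ means $0$ if $0\notin W$.*

The hypothesis $N\geq 2$ is needed: for $N=1$ the identity map is a determinant.

**Corollary 2.** *Let $N\ge2$ and $k\ne0$. Then $\Gamma\mathrm{Ber}^k$ extends to a determinant on $G_S$ if and only if $S$ is even and $k\in\kappa\mathbb Z$.*

**Corollary 3.** *Let $N\ge 2$ and let $S$ be finite. Then $W\neq\emptyset$.*

- *If the elements of $W$ are odd, the only determinant is the constant $1$.*
- *If they are even, then $\kappa=[S:R]^{1/2}$. The symbol identifies the determinants, under pointwise product, with the group of $K$-valued functions $\kappa\sum n_\chi\chi|_W$. If $K$ contains the $|S|$-th roots of unity, this group is free abelian of rank $|R|$.*

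**The setting of [COP].** Let $\Gamma=(\mathbb Z_2)^n$ and $\lambda(\alpha,\beta)=(-1)^{\langle\alpha,\beta\rangle}$, and put $\omega=(1,\dots,1)$. For $S=\Gamma$ we have $R=0$ and $W=\{\omega\}$. For the even subgroup $S=\Gamma_0$ we have $W=R=\Gamma_0\cap\{0,\omega\}$. All characters take values $\pm1$, so over any $K$ we obtain the following.

| Matrices | $n$ | Group of determinants | $\Gamma\mathrm{Ber}^k$ extends iff |
|---|---|---|---|
| all even | odd | $\mathbb Z$ | $2^{(n-1)/2}$ divides $k$ |
| all even | even | $\mathbb Z^2$ | $2^{(n-2)/2}$ divides $k$ |
| all | odd | trivial | $k=0$ |
| all | even | $\mathbb Z$ | $k=0$ |

So for even $n$ there is a nontrivial multiplicative Berezinian on *all* invertible matrices, including those with both even and odd components. It integrates $2^{n/2}\operatorname{tr}_\omega$. For example, let $n=2$ and $\nu_1=0$, and let $x=a+b+\xi+\zeta$ have components of degrees $00,11,10,01$. The construction of §6 gives
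$$D(\operatorname{diag}(x,1,\dots,1))=(a+b)(a-b)^{-1}-2\xi\zeta\,(a-b)^{-2}.$$

**Torsion-free gradings.** Let $S=\Gamma=\mathbb Z^{2g}$ and $\lambda=q^{\Omega}$, where $\Omega$ is the standard symplectic form.

- If $q$ has order $\ell$, the reduced norm of the quantum torus gives the exponent $\ell^g$. The optimal exponent is $\kappa=\ell$.
- For the same form on $(\mathbb Z/\ell)^{2g}$, the optimal exponent is $\ell^g$.
- If $q$ is not a root of unity, no nonzero power extends.

Over a field, the gap between $\ell$ and $\ell^g$ appears in Hazrat and Wadsworth's computation of $SK_1$ of totally ramified graded division algebras [HW]. In §5 we realize it by a natural root of the norm over arbitrary supercommutative coefficient rings.

## 2. Preliminaries

Let $S_0$ be the even part of $S$.

**Lemma 4.** *Suppose $W$ is nonempty and even. Then*
$$H:=R\cup W=\{h\in S_0:\lambda(S_0,h)=1\}.$$
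*In particular, $H$ is a subgroup and $A^H$ is commutative.*

*If also $W_t\ne\emptyset$, then $P$ is even with torsion subgroup $L$, the set $W_t$ is a coset of $R_t$ in $L$, and $[L:R_t]=m$.*

*Proof.* A character of $S$ that is trivial on $S_0$ is either trivial or the parity character. This gives the description of $H$.

Maximality of $L$ gives $R_t\subseteq L$. If $w\in W_t$, then $\lambda(w,w)=1$ and $\lambda(l,w)=\lambda(l,l)=1$ for $l\in L$. Hence $w\in L$. For $\alpha\in P$ we get $\lambda(\alpha,\alpha)=\lambda(\alpha,w)=1$. So $P$ is even, and by maximality its torsion elements lie in $L$. Finally, $\lambda$ pairs $S/P$ perfectly with $L/R_t$. ∎

We use the twisting method of Scheunert and Nekludova (see [Sch, CM]) in the following form. The bicharacter $\lambda'(\alpha,\beta)=(-1)^{|\alpha||\beta|}\lambda(\alpha,\beta)$ is alternating. Write $\Gamma$ as a direct sum of cyclic groups with generators $g_i$. Define a bicharacter $\sigma$ by $\sigma(g_i,g_j)=\lambda'(g_i,g_j)$ for $i<j$, and $1$ otherwise. Then $\sigma(\alpha,\beta)/\sigma(\beta,\alpha)=\lambda'(\alpha,\beta)$.

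Let $C$ be the algebra with basis $(u_\gamma)_{\gamma\in\Gamma}$ and product $u_\alpha u_\beta=\sigma(\alpha,\beta)u_{\alpha+\beta}$. Let $C_T$ be the span of the $u_\gamma$ with $\gamma\in T$. If $T$ is an even subgroup, $C_T$ is a $\lambda$-algebra.

For a supercommutative $K$-algebra $B=B_0\oplus B_1$, put
$$C(B)=\bigoplus_\gamma B_{|\gamma|}u_\gamma\subseteq B\otimes C .$$
The tensor product carries no signs, and $C(B)$ is a $\lambda$-algebra. A character $\chi:\Gamma\to B_0^\times$ defines an automorphism $\theta_\chi(bu_\gamma)=\chi(\gamma)bu_\gamma$. We use the same notation for characters of subgroups.

Any homomorphism from $B_0$ to a domain extends to $B$ by zero on $B_1$, because products of odd elements are nilpotent.

**Lemma 5.** *Every $\lambda$-algebra $A$ has a natural embedding $\iota:A\to C(B)$ for some $B$. A family of homomorphisms $G_S(C(B))\to C(B)^\times$ that is natural in $B$ and commutes with all $\theta_\chi$ restricts along $\iota$ to a determinant.*

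*Proof.* Let $B$ be $A$ with the product $a*b=\sigma(\alpha,\beta)^{-1}ab$ for $a\in A^\alpha$, $b\in A^\beta$. It is supercommutative, and $\iota(a)=\sum a_\gamma u_\gamma$ is an injective morphism.

Let $B[\Gamma]=\bigoplus Bz^\gamma$ be the group algebra, with all $z^\gamma$ even. There are two morphisms $C(B)\to C(B[\Gamma])$. The first is induced by $b\mapsto\sum b_\gamma z^\gamma$. The second is the inclusion followed by $\theta_\chi$, where $\chi(\gamma)=z^\gamma$. Their equalizer is $\iota(A)$. The family commutes with both, so it maps $G_S(\iota A)$ into $\iota(A)$. Applying this to $X$ and $X^{-1}$ shows that the values are units of $\iota(A)$. ∎

## 3. The symbol

### Proof of (a) and of the necessity of (b)(1)

Adjoin a degree 0 variable $\eta$ with $\eta^2=0$. Define $\tau:M_S(A)\to A$ by
$$D(1+\eta Y)=1+\eta\tau(Y).$$
The map $\tau$ is natural and additive. Rescaling $\eta$ shows that it is $K$-linear. With two such variables, the group commutator of $1+\eta Y$ and $1+\eta'Y'$ is $1+\eta\eta'[Y,Y']$. Therefore
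$$\tau([Y,Y'])=[\tau(Y),\tau(Y')],\tag{1}$$
where the brackets are ordinary commutators.

The free $\lambda$-algebra on one homogeneous generator $x$ is $K[x]$ or $K[x]/(x^2)$. Naturality under $x\mapsto2x$ forces $\tau(xE_{ij})\in Kx$. Hence
$$\tau_i(a):=\tau(aE_{ii})=\sum_{s\in S}c_i(s)a_s$$
for functions $c_i:S\to K$ independent of $A$. For $i\ne j$ we have $aE_{ij}=[E_{ii},aE_{ij}]$, and $\tau(E_{ii})$ is a scalar. So $\tau(aE_{ij})=0$ by (1).

Take $i\ne j$, $s\in S$ and $\alpha\in S-\nu_i+\nu_j$. Choose $a,b$ of degrees $\alpha,s-\alpha$ with $ab\ne0$. Such elements exist in $C(B)$ with $B$ free on two generators. We have $ab=\varphi_s(\alpha)ba$. Applying (1) to $aE_{ij}$ and $bE_{ji}$ gives
$$c_i(s)\varphi_s(\alpha)=c_j(s).$$
If $s\notin W$, then $\varphi_s$ is not constant on a coset of $S$, so $c_i(s)=0$. If $s\in W$, then $c(s):=c_i(s)/\varphi_s(\nu_i)$ is independent of $i$. Thus
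$$\tau=\sum_{w\in W}c(w)\operatorname{tr}_w .$$
This determines $c$ uniquely.

If $w\in W$ is odd, choose $a,b$ of degree $w$ with $ab\neq0$. Applying (1) to $aE_{11}$ and $bE_{22}$ gives $2c_1(w)c_2(w)ab=0$. Hence $c(w)=0$.

For nilpotent $Y$, put $f(t)=D(\exp tY)\in A[t]$. Substituting $t+\eta$ for $t$ gives $f'=f\tau(Y)$, and $f(0)=1$. The coefficients of the polynomial $f$ are therefore $\tau(Y)^j/j!$. So $\tau(Y)$ is nilpotent and $f(1)=\exp\tau(Y)$. ∎

### Proof of (c)

Let $S$ be finite and let $D,D'$ have the same symbol. By Lemma 5 and naturality, it suffices to compare them on $X\in G_S(C(B))$ with $B$ finitely generated. The ideal $J$ generated by $B_1$ is then nilpotent. The algebra $M_S(C(B/J))$ is free of finite rank over the commutative ring $B/J$.

Put $X(t)=1+t(X-1)$. Let $\bar p\in(B/J)[t]$ be the determinant of left multiplication by $X(t)$ on $M_S(C(B/J))[t]$. Lift it to $p\in B_0[t]$ with $p(0)=1$. Then $p(1)$ is a unit. Over $B'=B[t,1/p]$, the matrix $X(t)$ is invertible modulo $J$, hence invertible.

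Over $B[t]/(t^j)$, the matrix $X(t)$ is the exponential of a nilpotent matrix. So $D$ and $D'$ agree on it by (a). Since $B'$ embeds in $B[[t]]$, they agree on $X(t)$ over $B'$. Now put $t=1$. ∎

## 4. Necessity of the integrality condition

We prove that every symbol satisfies (b)(2). We may assume that $W_t$ is nonempty and even. Restricting $D$ to $\bar K$-algebras, we may also assume $K=\bar K$.

By Lemma 4, $P=L\oplus\Lambda$ with $\Lambda$ free, and $C_P$ is a $\lambda$-algebra in which $C_L$ is central. As a graded algebra, $C_L\cong K[L]$. Fix a primitive idempotent $\pi\in C_L$. The primitive idempotents are the elements $\pi_\chi=\theta_\chi(\pi)$, for $\chi\in\hat L=\operatorname{Hom}(L,K^\times)$.

Expand $c_1|_L=\sum n_\chi\chi$ with $n_\chi\in K$. Then $\tau_1(\pi)=\sum n_\chi\pi_\chi$. Write $D_i(x)$ for the value of $D$ on the diagonal matrix with $x$ in place $i$ and $1$ elsewhere. For a unit $v$ of $C_P[t^{\pm1}]$, put $x(v)=1-\pi+v\pi$. This is multiplicative in $v$.

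**Step 1: $n_\chi\in\mathbb Z$.** The element $D_1(x(t))$ is a unit of $C_L[t^{\pm1}]=\prod_\chi K[t^{\pm1}]\pi_\chi$, and it equals $1$ at $t=1$. Each of its components is therefore an integer power of $t$. Substituting $t=1+\eta$ identifies the exponents:
$$\pi_\chi D_1(x(t))=t^{n_\chi}\pi_\chi .\tag{2}$$

**Step 2: $n_\chi\in e\mathbb Z$.** Let $\alpha\in\Lambda$. For a homomorphism $f:P\to\mathbb Z$, consider the morphism $C_P\to C_P[t^{\pm1}]$ given by $u_\gamma\mapsto t^{f(\gamma)}u_\gamma$. It fixes $C_L$ and sends $x(u_\alpha)$ to $x(t)^{f(\alpha)}x(u_\alpha)$. By (2), it multiplies $\pi_\chi D_1(x(u_\alpha))$ by $t^{n_\chi f(\alpha)}$. This holds for all $f$, and $(\pi_\chi u_\gamma)_{\gamma\in\Lambda}$ is a basis of $\pi_\chi C_P$. Hence
$$\pi_\chi D_1(x(u_\alpha))\in K^\times\pi_\chi u_{n_\chi\alpha}.\tag{3}$$
For $\alpha,\beta\in\Lambda$, the group commutator of $x(u_\alpha)$ and $x(u_\beta)$ is $x(\lambda(\alpha,\beta))$. So (2) and (3) give
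$$\lambda(\alpha,\beta)^{n_\chi^2}=\lambda(\alpha,\beta)^{n_\chi}.\tag{4}$$

Next, $c_2(s)=\pm\lambda(\nu_2-\nu_1,s)c_1(s)$, with a sign independent of $s$. Hence some primitive idempotent $\pi'$ satisfies $\tau_2(\pi')=\pm\tau_1(\pi)$. Put $x'(v)=1-\pi'+v\pi'$. The proof of (3) gives
$$\pi_\chi D_2(x'(u_\beta))\in K^\times\pi_\chi u_{\pm n_\chi\beta}.$$
The images of $D_1$ and $D_2$ commute, so $\lambda(\alpha,\beta)^{n_\chi^2}=1$. By (4), $\lambda(\alpha,\beta)^{n_\chi}=1$. Since $\lambda(\Lambda,\Lambda)=\lambda(P,P)$, we get $n_\chi\in e\mathbb Z$. This includes the case $e=0$.

**Step 3: the factor $m$.** The function $c_1|_L$ is supported on $W_t=w+R_t$. By Lemma 4, exactly $m$ characters $\psi\in\hat L$ are trivial on $R_t$. For each of them $c_1\psi=\psi(w)c_1$ on $L$, so $n_{\chi\psi}=\psi(w)^{-1}n_\chi$. Thus $n_{\chi\psi}\,\chi\psi$ and $n_\chi\chi$ agree on $W_t$.

The terms of $\sum n_\chi\chi|_{W_t}$ therefore fall into groups of $m$ equal terms. By Step 2, $c_1|_{W_t}$ is $me$ times an integer combination of characters of $L$. The same holds for $c=\pm\lambda(\nu_1,\cdot)^{-1}c_1$. These characters extend to $\Gamma$ because $\bar K^\times$ is divisible. ∎

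## 5. A root of the norm on a quantum torus

In this section $\Lambda\subseteq\Gamma$ is a free even subgroup and $Q=C_\Lambda$. The letter $V$ denotes a field or a discrete valuation ring containing $K$. A *monomial* of $V\otimes Q$ is an element $au_\gamma$ with $a\in V^\times$ and $\gamma\in\Lambda$.

**Lemma 6.** *The group $K_1(V\otimes Q)$ is generated by monomials.*

*Proof.* We use the following results of Farrell and Hsiang [FH]. Let $E$ be a noetherian ring of finite global dimension, and let $E'=E_\alpha[t^{\pm1}]$ be a skew Laurent extension. Then $K_0(E)\to K_0(E')$ is onto, and there is an exact sequence
$$K_1(E)\to K_1(E')\to K_0(E)$$
in which $[t]\mapsto\pm[E]$.

The ring $V\otimes Q$ is an iterated skew Laurent extension of $V$. Each stage is noetherian of finite global dimension. We start from $K_0(V)=\mathbb Z$ and $K_1(V)=V^\times$. By induction, $K_0$ of each stage is generated by the class of the ring, and $K_1$ is generated by $V^\times$ and the variables. ∎

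Now suppose that $\lambda(\Lambda,\Lambda)$ generates a group of finite order $e$. Then $Z=C_{e\Lambda}$ is a central Laurent polynomial subring of $Q$. Let $\mathrm{pr}$ be the projection onto the degrees in $e\Lambda$. Let $GL_{a|b}(B\otimes Q)$ be the group of invertible block matrices whose diagonal blocks have entries in $B_0\otimes Q$ and whose off-diagonal blocks have entries in $B_1\otimes Q$.

**Proposition 7.** *There are homomorphisms*
$$\delta_B:GL_{a|b}(B\otimes Q)\to(B_0\otimes Z)^\times,$$
*natural in the supercommutative algebra $B$ and commuting with all $\theta_\chi$, such that*
$$\delta(1+\eta Y)=1+e\,\eta\,\mathrm{pr}(\operatorname{str}Y).\tag{5}$$

*Proof.* **The norm.** Choose a basis of $Q$ over $Z$ consisting of elements $u_\gamma$. Replace each entry of $X$ by its matrix of left multiplication in this basis. Let $\operatorname{Nm}(X)$ be the ordinary Berezinian of the result over $B\otimes Z$.

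The map $\operatorname{Nm}$ is a natural homomorphism. It commutes with $\theta_\chi$, which only rescales the basis. Also
$$\operatorname{Nm}(1+\eta Y)=1+[\Lambda:e\Lambda]\,\eta\,\mathrm{pr}(\operatorname{str}Y).$$
A monomial $h$ permutes the lines spanned by the basis in cycles of a common length $o$, and each cycle contributes $\pm h^o$ to the determinant. So $\operatorname{Nm}(h)=\pm h^{[\Lambda:e\Lambda]}$. Put $d=2[\Lambda:e\Lambda]$.

**Fields and valuation rings.** The bicharacter $\mu=\lambda^{e(e-1)/2}$ on $\Lambda$ is alternating with values $\pm1$. For a basis $(v_i)$ of $\Lambda$, put
$$\varepsilon\Big(\sum a_iv_i\Big)=\prod_{i<j}\mu(v_i,v_j)^{a_ia_j}.$$
Then $\varepsilon(\alpha+\beta)=\varepsilon(\alpha)\varepsilon(\beta)\mu(\alpha,\beta)$. Monomials $h,h'$ of degrees $\alpha,\beta$ satisfy $(hh')^e=\mu(\alpha,\beta)h^eh'^e$. Therefore
$$h\longmapsto\varepsilon(\deg h)\,h^e\tag{6}$$
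is a homomorphism from the group of monomials to $(V\otimes Z)^\times$.

If $V=F$ is a field, then $F\otimes Q$ is a noetherian domain with a division ring of fractions $\mathcal D$. Order $\Lambda$ lexicographically. Taking the leading monomial is multiplicative, so it extends to a homomorphism on $\mathcal D^\times$, as in [HW, §2]. Its composite with (6) factors through the abelianization of $\mathcal D^\times$. Composing with the Dieudonné determinant gives a homomorphism
$$\delta^0_F:K_1(F\otimes Q)\to(F\otimes Z)^\times$$
that is given by (6) on monomials.

For a discrete valuation ring $V$, define $\delta^0_V$ through the fraction field. By Lemma 6 its values lie in $(V\otimes Z)^\times$.

An element of $GL_{a|b}(V\otimes Q)$ has the form $X=\operatorname{diag}(X_0,X_1)$. Put $\delta^0_V(X)=\delta^0_V(X_0)\delta^0_V(X_1)^{-1}$. These maps are natural for all $K$-algebra homomorphisms between such rings $V$, including residue maps. They commute with the $\theta_\chi$ and satisfy
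$$\delta^0_V(X)^d=\operatorname{Nm}(X)^{2e}.$$
Indeed, by Lemma 6 these assertions need only be checked on monomials, where they follow from (6).

**General coefficients.** We claim that for each $X\in GL_{a|b}(B\otimes Q)$ there is a unique $\delta_B(X)\in B_0\otimes Z$ such that:

- (i) $\delta_B(X)^d=\operatorname{Nm}(X)^{2e}$;
- (ii) every $K$-algebra map $B\to F$ to a field sends $\delta_B(X)$ to $\delta^0_F(X_F)$, where $X_F$ is the image of $X$.

For uniqueness, let $z$ be the ratio of two solutions. Then $z^d=1$, and $z-1$ is nilpotent by (ii). So $1+z+\dots+z^{d-1}$ is a unit, and $z=1$.

For existence we may assume that $B$ is finitely generated. Then $O=B_0\otimes Z$ is noetherian, and
$$O'=O[y]/\big(y^d-\operatorname{Nm}(X)^{2e}\big)$$
is finite étale over $O$. A $K$-algebra map $f:O\to V$ determines a matrix $X_V$ and a map $V\otimes Z\to V$. Let $v(f)\in V^\times$ be the image of $\delta^0_V(X_V)$ under this map. It is natural in $V$ and satisfies $v(f)^d=f(\operatorname{Nm}X)^{2e}$.

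Call a point of $\operatorname{Spec}O'$ *good* if $y=v$ in its residue field. This can be tested in any extension of that field.

Let $\mathfrak q\subsetneq\mathfrak q'$ be primes of $O'$. Since $O'$ is noetherian, there is a map from $O'$ to a discrete valuation ring $V$ whose generic and closed points lie over $\mathfrak q$ and $\mathfrak q'$ [St]. In $V$, the ratio $y/v$ is a $d$-th root of unity. The residue characteristic is 0, so this ratio is $1$ exactly when its residue is $1$. Hence $\mathfrak q$ is good if and only if $\mathfrak q'$ is.

The good points therefore form a union $U$ of connected components of $\operatorname{Spec}O'$. Over each point of $\operatorname{Spec}O$ there is exactly one good point, namely the rational point $y=v$. Thus $U\to\operatorname{Spec}O$ is finite étale of degree one, hence an isomorphism. Let $\delta_B(X)\in O$ correspond to $y|_U$.

This element satisfies (i), and $f(\delta_B(X))=v(f)$ for every map $f$ from $O$ to a field. Given $B\to F$, take that field to be the fraction field of $F\otimes Z$. This proves (ii) and the claim.

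Multiplicativity, naturality, compatibility with $\theta_\chi$ and formula (5) now follow from uniqueness. In each case both sides satisfy (i) and (ii) for the same matrix. ∎

## 6. Construction of the determinants

### The regular representation

Let $T\subseteq S$ be an even subgroup of finite index. For each $i$, choose a set $I_i$ of representatives of $(S-\nu_i)/T$. For $X\in M_S(C(B))$, define a matrix $\rho_T(X)$ over $B\otimes C_T$ by the following equations in $B\otimes C$:
$$X_{ij}u_{\gamma'}=\sum_{\gamma\in I_i}u_\gamma\,\rho_T(X)_{(i,\gamma),(j,\gamma')}\qquad(\gamma'\in I_j).$$
Give the index $(i,\gamma)$ the parity $|\gamma|$. Then $\rho_T$ is a natural unital algebra homomorphism into the even supermatrices.

The degree $s$ component of the displayed entry comes from the degree $\gamma+s-\gamma'$ component of $X_{ij}$. Hence
$$\rho_T(\theta_\chi X)=\Phi\,\theta_\chi(\rho_TX)\,\Phi^{-1},\qquad\Phi=\operatorname{diag}(\chi(\gamma)).\tag{7}$$

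Let $s\in T$ satisfy $\lambda(T,s)=1$. Since $u_\gamma^{-1}u_su_\gamma=\lambda(s,\gamma)u_s$, we have
$$(\operatorname{str}\rho_TX)_s=\sum_i\sum_{\gamma\in I_i}\varphi_s(\gamma)^{-1}(X_{ii})_s .$$
The character $\varphi_s|_S$ factors through $S/T$, and it is trivial exactly when $s\in W$. Thus
$$(\operatorname{str}\rho_TX)_s=\begin{cases}[S:T]\operatorname{tr}_s(X),&s\in W,\\ 0,&s\notin W.\end{cases}\tag{8}$$

### Proof of sufficiency in (b)

Let $c$ satisfy both conditions. If $W$ is empty or consists of odd elements, take $D=1$. So assume $W$ is nonempty and even.

All determinants constructed below take values in the commutative algebra $A^H$ of Lemma 4. They can therefore be multiplied pointwise, and their symbols add. Steps 1 and 2 produce a determinant $D'$ whose symbol agrees with $c$ on $W_t$. If $W_t=\emptyset$ or $\kappa=0$, take $D'=1$ and go to Step 3.

**Step 1: the basic determinant.** By Lemma 4, $P=L\oplus\Lambda$ is even and $C_P=C_L\otimes C_\Lambda$. Apply Proposition 7 with coefficients in $B\otimes C_L$, and put
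$$\Delta(X)=\delta_{B\otimes C_L}(\rho_PX)\in (B_0\otimes C_{L+e\Lambda})^\times .$$
This is a natural homomorphism with commuting values.

On $B\otimes C_P$, the map $\theta_\chi$ is the composite of an automorphism of the coefficient ring $B\otimes C_L$ with $\theta_{\chi|\Lambda}$. The map $\delta$ commutes with both and is invariant under conjugation. By (7), $\Delta$ commutes with $\theta_\chi$. Lemma 5 makes $\Delta$ a determinant.

By (5) and (8), its symbol equals $em=\kappa$ on $W\cap(L+e\Lambda)$ and vanishes elsewhere. In particular it equals $\kappa$ on $W_t$.

For $s\in S_0$, conjugation by $u_s$ on $C(B)$ is $\theta_{\lambda(s,\cdot)}$. On $G_S(C(B))$ this automorphism is inner, so it fixes $\Delta(X)$. By Lemma 4, $\Delta$ takes values in $A^H$.

**Step 2: prescribed values on $W_t$.** Define $g:H_t\to K$ to be $[H:R]\,c/\kappa$ on $W_t$ and $0$ elsewhere. Expand $g=\sum a_\chi\chi$ in characters $H_t\to\bar K^\times$. There are two cases.

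- If $H=R$, condition (2) gives $a_\chi\in\mathbb Z$. Put $b_\chi=a_\chi$.
- If $[H:R]=2$, let $\psi$ be the nontrivial character of $H/R$. Condition (2) gives $g=(1-\psi)\sum n_\chi\chi$ on $H_t$. So $a_\chi\in\mathbb Z$ and $a_{\psi\chi}=-a_\chi$. Put $b_\chi=\max(a_\chi,0)$, so that $g=(1-\psi)\sum b_\chi\chi$.

In both cases $c=\kappa\sum b_\chi\chi$ on $W_t$. Since $g$ is $K$-valued, the function $\chi\mapsto b_\chi$ is invariant under $\operatorname{Gal}(\bar K/K)$.

Extend each $\chi$ to $H$ by making it trivial on a fixed complement of $H_t$. Let $\theta_\chi$ act on $A^H\otimes\bar K$ as multiplication by $\chi(h)$ in degree $h$. Put
$$D'(X)=\prod_\chi\theta_\chi(\Delta(X))^{b_\chi}.$$
This product is Galois invariant, so it lies in $(A^H)^\times$. Thus $D'$ is a determinant whose symbol agrees with $c$ on $W_t$.

**Step 3: elements of infinite order.** It remains to realize an arbitrary function $c'':W\to K$ that vanishes on $W_t$.

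For $w\in W$ and $X,Y\in M_S(A)$ we have $\operatorname{tr}_w(XY)=\operatorname{tr}_w(YX)$. Indeed, if $a$ has degree $\alpha\in S-\nu_i+\nu_j$ and $b$ has degree $w-\alpha$, then $\varphi_w(\nu_i)ab=\varphi_w(\nu_j)ba$.

For $w\in W\setminus W_t$, choose a homomorphism $f_w:\Gamma\to\mathbb Q$ with $f_w(w)=1$. Let $\partial_w$ be the derivation that multiplies degree $\gamma$ by $f_w(\gamma)$. Put
$$\ell_w(X)=\operatorname{tr}_w(X^{-1}\partial_wX)\in A^w .$$
This is natural in $A$. The trace property gives $\ell_w(XY)=\ell_w(X)+\ell_w(Y)$, and $\ell_w(1+\eta Y)=\eta\operatorname{tr}_w(Y)$. For fixed $X$, only finitely many $\ell_w(X)$ are nonzero, because $X$ and $X^{-1}$ involve finitely many degrees.

We claim that $\ell_w(X)$ is nilpotent. By Lemma 5 we may take $A=C(B)$, so that $\ell_w(X)=bu_w$ with $b\in B_0$. It suffices to show that $b$ vanishes under every map to a field. So let $B=F$ be a field.

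Choose a free subgroup $T\subseteq S_0$ of finite index containing $w$, and put $U=\rho_T(X)$. This matrix is block diagonal. As in (7),
$$\rho_T(\partial_wX)=\partial_wU+[\Psi,U],\qquad\Psi=\operatorname{diag}(f_w(\gamma)).$$
Since $u_w$ is central in $C_T$, the degree $w$ component of the ordinary trace vanishes on commutators of matrices over $F\otimes C_T$. Hence (8) gives
$$[S:T]\,\ell_w(X)=\big(\operatorname{str}(U^{-1}\partial_wU)\big)_w .$$
The map $M\mapsto(\operatorname{tr}(M^{-1}\partial_wM))_w$ is additive on invertible matrices over $F\otimes C_T$ and is compatible with stabilization. So it factors through $K_1(F\otimes C_T)$. It vanishes on a monomial $h$, because $h^{-1}\partial_wh$ has degree $0\ne w$. By Lemma 6 it vanishes identically. Applying this to the two blocks of $U$ proves the claim.

Consequently
$$D''(X)=\exp\Big(\sum_{w\in W\setminus W_t}c''(w)\ell_w(X)\Big)\in(A^H)^\times$$
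is a determinant with symbol $c''$. Take $c''$ to be $c$ minus the symbol of $D'$. Then $D'D''$ has symbol $c$. ∎

## 7. Completion of the proofs

**Proof of Theorem 1(d).** For the zero subgroup we have $W=\{0\}$ and $\kappa=1$. By [COP, CM], the graded Berezinian is a determinant on $G_0$. It sends $\operatorname{diag}(a,1,\dots,1)$ to $a$ or $a^{-1}$ according as $\nu_1$ is even or odd, so its symbol is $1$.

The restriction of $D$ to $G_0$ has symbol $c(0)$. This is an integer by (b), and the restriction equals $\Gamma\mathrm{Ber}^{c(0)}$ by (c). ∎

**Proof of Corollary 2.** We have $0\in W$ exactly when $S$ is even. In that case (b) shows that the possible values of $c(0)$ are exactly the elements of $\kappa\mathbb Z$. Apply (d). ∎

In particular, for even $S$ the integer $\kappa$ does not depend on the choice of $L$.

**Proof of Corollary 3.** The pairing $\lambda$ is perfect on $S/R$, and the parity character factors through $S/R$. So $W\ne\emptyset$. The odd case follows from (b) and (c).

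In the even case Lemma 4 gives $P=L$ and $[S:L]=[L:R]$. Hence $e=1$ and $\kappa^2=[S:R]$. By (c), every determinant is one of those constructed in §6. So the determinants form a group, and (b) describes it.

Since $2W\subseteq R$, the restriction $\chi|_R$ determines $\chi|_W$ up to sign. Characters with distinct restrictions to $R$ are linearly independent on $W$. This gives the rank. ∎

Finally, the polynomiality statement of [COP] also extends to inhomogeneous matrices. In this case $\Delta$ is a Study-type determinant in the sense of [Y], descended from $C(B)$ to $A$.

**Proposition 8.** *Let $S$ be finite and even, and let all $\nu_i$ be even. The determinant $\Delta$ with constant symbol $\kappa$ extends to a multiplicative map on all of $M_S(A)$. It is a homogeneous polynomial of degree $\kappa N$ in the homogeneous components of the entries. A matrix $X$ is invertible if and only if $\Delta(X)$ is.*

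*Proof.* Here $P=L$ and $\Lambda=0$. So $\Delta=\det\circ\rho_L$ is an ordinary determinant of size $\kappa N$ over the commutative ring $B_0\otimes C_L$. It is defined and multiplicative on all matrices, and the equalizer argument of Lemma 5 applies unchanged. Evaluating on the generic matrix over a free $\lambda$-algebra gives the polynomial.

If $X$ is invertible, so is $\Delta(X)$. Conversely, if $\Delta(X)$ is invertible, so is $\rho_L(\iota X)$. Left multiplication by $\iota X$ is then bijective on the column module $\bigoplus_iB_0\otimes C_{S-\nu_i}$. Multiplying this module on the right by $u_{\nu_j}$ gives the $j$-th column of $M_S(C(B))$. So left multiplication by $\iota X$ is bijective on $M_S(C(B))$, and $\iota X$ is invertible. Its inverse has entries in the equalizer $\iota(A)$. ∎

## References

[Co] T. Covolo, *Cohomological approach to the graded Berezinian*, arXiv:1207.2962.

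[CM] T. Covolo and J.-P. Michel, *Determinants over graded-commutative algebras, a categorical viewpoint*, arXiv:1403.7474.

[COP] T. Covolo, V. Ovsienko and N. Poncin, *Higher trace and Berezinian of matrices over a Clifford algebra*, arXiv:1109.5877.

[FH] F. T. Farrell and W.-C. Hsiang, *A formula for $K_1R_\alpha[T]$*, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 192–218.

[Ha] S. Harako, *Almost commutative manifolds and their modular classes*, arXiv:2206.05709.

[HW] R. Hazrat and A. R. Wadsworth, *$SK_1$ of graded division algebras*, arXiv:0812.3433.

[KN] Y. Kobayashi and S. Nagamachi, *Lie groups and Lie algebras with generalized supersymmetric parameters*, J. Math. Phys. 25 (1984).

[Sch] M. Scheunert, *Generalized Lie algebras*, J. Math. Phys. 20 (1979).

[St] The Stacks Project, Tag 054F.

[Y] N. Yamaguchi, *Study-type determinants and their properties*, arXiv:1805.06152.
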